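\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\text{\textup{ord}}}
\newcommand{\nil}{\text{\textup{nil}}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title{A short proof of the polylogarithmic nilpotent Freiman theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tointon's theorem that, modulo a normal subgroup $H\subset A^{K^{O_s(1)}}$, a finite $K$-approximate group $A$ generating an $s$-step nilpotent group is comparable to a progression of rank $\log^{O_s(1)}2K$. The subgroup $H$ is constructed once, at the outset, by an elementary random-walk argument that replaces the structural results on torsion used in the original proof. What remains is a single induction based on Sanders's abelian theorem. The dependence on $s$ improves along the way. We also show that the polynomial bound on $H$ cannot be made polylogarithmic.
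\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our subject is the structure of finite \emph{approximate subgroups} of nilpotent groups. Tointon \cite{polylog} has described this structure with bounds that are mostly polylogarithmic, and we give a simpler proof of his theorem. General background can be found in \cite{book}.

For subsets $A,B$ of a group, $AB$ denotes the set of products $ab$ with $a\in A$ and $b\in B$, and $A^n$ the set of products of $n$ elements of $A$. Non-integer exponents are rounded down. All implied constants are absolute, and `$s$-step' means `of step at most $s$'.

\begin{definition*}[approximate group]
A subset $A$ of a group is a \emph{$K$-approximate group} if it is symmetric, contains the identity, and satisfies $A^2\subset XA$ for some set $X$ of size at most $K$.
\end{definition*}

In abelian groups such sets are described by the theorems of Freiman \cite{freiman} and Green--Ruzsa \cite{green-ruzsa}, in terms of finite subgroups and \emph{progressions} $\{\ell_1x_1+\cdots+\ell_rx_r:|\ell_i|\le L_i\}$. Here $r$ is the \emph{rank}, and we always take the $L_i$ to be positive integers. Polylogarithmic bounds were obtained by Sanders.

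\begin{theorem}[Sanders {\cite[Theorem 1.1]{sanders}}]\label{thm:sanders}
Suppose that $S$ is a finite non-empty subset of an abelian group and $|S+S|\le K|S|$. Then, for some $\eta=O(\log^{O(1)}2K)$ depending only on $K$, there are a finite subgroup $F$ and a progression $Q$ of rank at most $\eta$ with $F+Q\subset 2S-2S$ and $|F+Q|\ge e^{-\eta}|S|$.
\end{theorem}

See \cite{fei,hkl} for recent work on the exponents, whose values do not matter here.

Three analogues of a progression are in use in an $s$-step nilpotent group. Fix elements $x_1,\ldots,x_r$ and lengths $L_1,\ldots,L_r\in\N$. The \emph{ordered progression} of rank $r$ is
\[
P_\ord(x;L)=\{x_1^{\ell_1}\cdots x_r^{\ell_r}:|\ell_i|\le L_i\}.
\]
The \emph{nilprogression} $P_\nil(x;L)$ is the set of values of words having at most $L_i$ letters $x_i^{\pm1}$ for each $i$. The \emph{nilpotent progression} $\overline P(x;L)$ of \cite{bg} is the set of products $u_1^{\ell_1}\cdots u_d^{\ell_d}$, where $u_1,\ldots,u_d$ are the basic commutators of weight at most $s$ in the $x_i$, and $|\ell_j|$ is at most the product of the lengths of the letters of $u_j$, counted with multiplicity. Commutator calculus gives the following comparison.

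\begin{prop}[{\cite[Proposition C.1]{nilp.frei}, \cite[Proposition 5.6.4]{book}}]\label{prop:compare}
In an $s$-step nilpotent group, progressions of rank $r$ satisfy
$P_\ord(x;L)\subset P_\nil(x;L)\subset\overline P(x;L)\subset P_\ord(x;L)^{(96s)^{s^2}r^s}$.
\end{prop}

Freiman's theorem was extended to torsion-free nilpotent groups by Breuillard and Green \cite{bg}, and to all nilpotent groups by Tointon \cite{nilp.frei}, with rank polynomial in $K$. Tointon later proved the following analogue of Theorem \ref{thm:sanders}.

\begin{theorem}[Tointon {\cite[Theorem 1.6]{polylog}}]\label{thm:main}
Let $A$ be a finite $K$-approximate subgroup of an $s$-step nilpotent group, where $s\in\N$ and $K\ge1$. Then there are a subgroup $H\subset A^{K^{e^{O(s)}}}$ normalised by $A$, and an ordered progression $P_\ord(x;L)\subset A^{e^{O(s^2)}\log^{O(s)}2K}$ of rank at most $e^{O(s^2)}\log^{O(s)}2K$, for which
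\[
P_\ord(x;L)\subset P_\nil(x;L)\subset\overline P(x;L)\subset A^{e^{O(s^3)}\log^{O(s^2)}2K}
\]
and
\[
|HP_\ord(x;L)|\ge\exp\left(-e^{O(s^2)}\log^{O(s)}2K\right)|AH|.
\]
\end{theorem}

The proof in \cite{polylog}, which is the only one we know of, is an induction on the step. Each application of Theorem \ref{thm:sanders} produces a finite subgroup, which is removed by passing to a further quotient. Controlling these quotients requires \cite[Propositions 7.1--7.3]{nilp.frei}, part of a treatment of torsion that occupies several sections of that paper and an appendix on $p$-groups. The induction must also track the growing normal subgroup, the worsening approximation parameters, and the powers of $A$ involved.

We avoid all of this by choosing $H$ first, in such a way that a suitable power of $A$ contains no non-trivial subgroup modulo $H$. The construction is greedy: we factor out small central subgroups until none is left. There is no evident bound on the number of steps, but none is needed, since a random walk on a power of $A$ has the same spectral gap at every step (Lemma \ref{lem:walk}). Once $H$ is fixed, the induction involves only the sets $A^2\cap\Gamma$ for subgroups $\Gamma$, so no parameter deteriorates. It yields the following slightly stronger statement.

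\begin{theorem}\label{thm:cover}
Let $A$ be a finite $K$-approximate subgroup of an $s$-step nilpotent group, where $s\in\N$ and $K\ge2$. Then there are a subgroup $H\subset A^{K^{e^{O(s)}}}$ normalised by $A$ and a positive integer $r\le\log^{O(s)}2K$ such that $A$ is covered by at most $2^r$ sets $PH$, each $P$ being an ordered progression of rank $r$ contained in $A^{16r}$.
\end{theorem}

Theorem \ref{thm:cover} relies on two outside results: Theorem \ref{thm:sanders}, which is essentially the case $s=1$, and Magnus's classical description of the lower central series of a free group. Proposition \ref{prop:compare} is used only at the very end, to pass between the three kinds of progression in Theorem \ref{thm:main}.

In \cite[Remark 3.11]{polylog} it is suggested that a new idea would be needed to remove the polynomial bound on $H$. We show in Section \ref{sec:H} that it cannot be removed, although the exponent $e^{O(s)}$ can be reduced to $O(s)$.

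\bigskip\noindent\textsc{Sources of the ideas.}
Lowering the step by pulling back cyclic subgroups of the abelianisation is due to Tointon \cite{nilp.frei}, as is the use of commutators to turn subgroups of a quotient into genuine subgroups. Applying Ruzsa's covering argument \cite{ruzsa} at each stage and pigeonholing at the end comes from \cite{polylog}. Passing to a quotient with no small subgroups is familiar from Hilbert's fifth problem and from \cite{hrushovski,bgt}. Lemma \ref{lem:walk} is modelled on a Fourier-analytic argument of Schoen \cite{schoen} and Green--Ruzsa \cite{green-ruzsa} that plays the very large spectrum against polynomial growth, in the form given by Sanders \cite[\S\S6--7]{sanders.lca}. Sanders extended that argument to conjugation-invariant subsets of finite nilpotent groups in \cite{sanders.metrics}. Our version needs neither characters nor conjugation invariance, and obtains its gap from a minorisation in the style of Doeblin.

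\section{Standard tools}\label{sec:tools}

We need two well-known facts, and include their proofs. Both start from the observation that $A^2\subset XA$ implies $A^n\subset X^{n-1}A$, and in particular $|A^n|\le K^{n-1}|A|$. The first is essentially \cite[Lemma 10.3]{bgt}.

\begin{lemma}\label{lem:slice}
Let $A$ be a $K$-approximate group, $\Gamma$ a subgroup and $m\in\N$. Then $A^m\cap\Gamma\subset Y(A^2\cap\Gamma)$ for some $Y\subset A^m\cap\Gamma$ with $|Y|\le K^{m-1}$.
\end{lemma}
\begin{proof}
Cover $A^m$ by at most $K^{m-1}$ left translates of $A$. From each translate that meets $A^m\cap\Gamma$, pick one element $y$ of the intersection. Every element $g$ of that intersection satisfies $y^{-1}g\in A^2\cap\Gamma$.
\end{proof}

The second is that $A$ has relative polynomial growth; compare the appendix of \cite{sanders.metrics}.

\begin{lemma}\label{lem:growth}
If $A$ is a finite $K$-approximate subgroup of an $s$-step nilpotent group then $|A^n|\le n^{s^2K^s}|A|$ for every $n\in\N$.
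\end{lemma}
\begin{proof}
Write $X=\{x_1,\ldots,x_k\}$. Send the free group on $k$ letters to the ring of integer polynomials in non-commuting variables $t_1,\ldots,t_k$, truncated above degree $s$, by mapping the $i$th letter to $1+t_i$. Magnus's theorem \cite[\S\S5.5--5.7]{mks} says that the kernel is the $(s+1)$th term of the lower central series. Words with the same image therefore take the same value at $x_1,\ldots,x_k$.

The image of a positive word of length $n-1$ has constant term $1$. It has at most $sK^s$ other coefficients, each between $0$ and $(n-1)^s$. Hence $|X^{n-1}|\le(n^s)^{sK^s}$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We begin by constructing $H$.

\begin{prop}\label{prop:nss}
Let $s,m\in\N$ and $K\ge2$, and let $G$ be an $s$-step nilpotent group generated by a finite $K$-approximate group $A$. Then $G$ has a normal subgroup $H\subset A^{K^{O(4^sm)}}$ such that the image of $A^m$ in $G/H$ contains no non-trivial subgroup.
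\end{prop}

This rests on two lemmas. The first holds in any group, and its point is that the conclusion does not depend on the length $k$ of the chain.

\begin{lemma}\label{lem:walk}
Let $B$ be a finite symmetric subset of a group $G$ with $1\in B$, and put $\eps=|B|/|B^2|$. Let $\{1\}=H_0\le H_1\le\cdots\le H_k$ be normal subgroups of $G$ with $H_{j+1}\subset BH_j$ for each $j<k$. If $n\in\N$ satisfies
\begin{equation}\label{eq:slow}
|B^{2n}|<e^{2\eps(n-1)}|B^2|,
\end{equation}
then $H_k\subset B^{4n}$.
\end{lemma}
\begin{proof}
Write $\mu_S$ for the uniform probability measure on a finite set $S$, and put $\mu=\mu_{B^2}$. Norms are taken in $\ell^2(G)$. The groups $H_j$ are finite. Let $V_j$ be the space of functions in $\ell^2(G)$ that are constant on each coset of $H_j$ and sum to zero on each coset of $H_{j+1}$. The $V_j$ are translation invariant and mutually orthogonal, and their sum is the space $V$ of functions that sum to zero on each coset of $H_k$. We claim that
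\begin{equation}\label{eq:gap}
\|\mu*f\|\le(1-\eps)\|f\|\qquad(f\in V).
\end{equation}
It is enough to check this for $f\in V_j$. Choose a set $R\subset B$ of coset representatives for $H_j$ in $H_{j+1}$, so that $\mu_R*f=0$. The probability measure $\nu=\mu_B*\mu_R$ is supported on $B^2$ and is at most $1/|B|$ at every point. Thus $\mu-\eps\nu$ is a non-negative measure of mass $1-\eps$, and
\[
\|\mu*f\|=\|(\mu-\eps\nu)*f\|\le(1-\eps)\|f\|,
\]
as claimed.

Now suppose that $h\in H_k\setminus B^{4n}$. The function $f=\mu-\mu*\delta_h$ lies in $V$, and $\|f\|^2\le2/|B^2|$. The probability measures $\mu^{*n}$ and $\mu^{*n}*\delta_h$ are supported on the disjoint sets $B^{2n}$ and $B^{2n}h$. By Cauchy--Schwarz and \eqref{eq:gap},
\[
\frac{2}{|B^{2n}|}\le\|\mu^{*n}-\mu^{*n}*\delta_h\|^2=\|\mu^{*(n-1)}*f\|^2\le\frac{2e^{-2\eps(n-1)}}{|B^2|},
\]
contrary to \eqref{eq:slow}.
\end{proof}

The second lemma moves small subgroups into the centre.

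\begin{lemma}\label{lem:centre}
Let $\Gamma$ be an $s$-step nilpotent group generated by a symmetric set $B$ with $1\in B$, and let $\{1\}=Z_0\le Z_1\le\cdots$ be its upper central series. Suppose that $\langle x\rangle\subset B^mZ_j$ for some $m\in\N$, $j\ge0$ and $x\in\Gamma\setminus Z_j$. Then $B^{4^sm}$ contains a non-trivial central subgroup of $\Gamma$.
\end{lemma}
\begin{proof}
Increasing $j$, we may assume that $x\in Z_{j+1}\setminus Z_j$; note that $j<s$. If $j=0$ then $\langle x\rangle$ will do. Otherwise $x$ is not central modulo $Z_{j-1}$, so $y=[x,b]\in Z_j\setminus Z_{j-1}$ for some $b\in B$. Given $\ell\in\Z$, choose $g\in B^m$ with $x^\ell\in gZ_j$. Since $Z_j$ is central modulo $Z_{j-1}$,
\[
y^\ell\equiv[x^\ell,b]\equiv[g,b]\pmod{Z_{j-1}}.
\]
As $[g,b]\in B^{2m+2}$, this shows that $\langle y\rangle\subset B^{4m}Z_{j-1}$. After $j$ such steps we reach the centre.
\end{proof}

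\begin{proof}[Proof of Proposition \ref{prop:nss}]
Put $M=4^sm$ and $B=A^M$. Then $|B|/|B^2|\ge K^{-2M}$, so by Lemma \ref{lem:growth} the inequality \eqref{eq:slow} holds as soon as
\[
s^2K^s\log(2Mn)<2K^{-2M}(n-1).
\]
Since $K\ge2$ and $M\ge s$, this is true for some $n\le K^{O(M)}$.

Start with $H_0=\{1\}$. As long as the image of $B$ in $G/H_j$ contains a non-trivial central subgroup, let $H_{j+1}$ be the preimage of such a subgroup. Then $H_{j+1}$ is normal and $H_{j+1}\subset BH_j$. By Lemma \ref{lem:walk} every $H_j$ lies in the finite set $B^{4n}$, so the process stops at some $H\subset A^{4Mn}$. The image of $A^{4^sm}$ in $G/H$ then contains no non-trivial central subgroup. By Lemma \ref{lem:centre} with $j=0$, the image of $A^m$ contains no non-trivial subgroup at all.
\end{proof}

We turn to Theorem \ref{thm:cover}. We may assume that the ambient group $G$ is generated by $A$. Fix $H$ as given by Proposition \ref{prop:nss} with $m=4^{s+2}$, so that $H\subset A^{K^{e^{O(s)}}}$, and use a bar to denote images in $G/H$.

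A \emph{segment} is a set $\{x^\ell:|\ell|\le L\}$, with $x\in G$ and $L\in\N$, that is contained in $A^{16}$. For example, $\{a^{-1},1,a\}$ is a segment for each $a\in A$, including $a=1$. The \emph{cost} $c(S)$ of a finite set $S\subset G$ is the least integer $r\ge0$ such that $S$ is covered by at most $2^r$ sets of the form $I_1\cdots I_rH$, with each $I_i$ a segment. Our task is to bound $c(A)$.

Cost is monotone under inclusion, and since $H$ is normal we have
\begin{equation}\label{eq:product}
c(ST)\le c(S)+c(T).
\end{equation}
Each element of $A^k$ lies in a product of $k$ segments, so for $k\in\N$
\begin{equation}\label{eq:small}
c(Y)\le k+\log_2|Y|\qquad(\varnothing\ne Y\subset A^k).
\end{equation}
Together with Lemma \ref{lem:slice}, these give
\begin{equation}\label{eq:power}
c(A^k\cap\Gamma)\le k\log_22K+c(A^2\cap\Gamma)
\end{equation}
for every subgroup $\Gamma$ of $G$.

\begin{prop}\label{prop:induction}
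There is a number $1\le\lambda\le\log^{O(1)}2K$, depending only on $K$, with the following property. If $\Gamma\le G$ has step exactly $t$ and $\overline\Gamma$ has step exactly $u$, then $c(A^2\cap\Gamma)\le\lambda^{t+u}$.
\end{prop}
\begin{proof}
We induct on $t+u$, the trivial group having step $0$. Put $B=A^2\cap\Gamma$. Passing to a subgroup increases neither $t$ nor $u$, so we may assume that $B$ generates $\Gamma$. If $u=0$ then $B\subset H$ has cost $0$, so assume that $t\ge u\ge1$.

Let $\pi:\Gamma\to\Gamma/[\Gamma,\Gamma]$ be the quotient map, and write its image additively. Lemma \ref{lem:slice} gives $|\pi(B^k)|\le K^{2k-1}|\pi(B)|$ for every $k$. By Theorem \ref{thm:sanders} there are therefore $\eta=O(\log^{O(1)}2K)$, a finite subgroup $F$, and a progression $Q$ with generators $x_1,\ldots,x_d$ and lengths $L_1,\ldots,L_d$, such that
\[
d\le\eta,\qquad F+Q\subset\pi(B^4),\qquad|F+Q|\ge e^{-\eta}|\pi(B)|.
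\]
Let $W\subset B$ be maximal such that the sets $\pi(w)+F+Q$ with $w\in W$ are pairwise disjoint. They lie in $\pi(B^5)$, so $|W|\le K^9e^\eta$. By maximality,
\[
\pi(B)\subset\pi(W)+J_1+\cdots+J_d+F,\qquad\text{where }J_i=\{\ell x_i:|\ell|\le2L_i\}\subset\pi(B^8).
\]
Put $S_i=B^8\cap\pi^{-1}(J_i)$ and $\Gamma_0=\pi^{-1}(F)$. For each $b\in B$ there are then $w\in W$ and $b_i\in S_i$ such that $(wb_1\cdots b_d)^{-1}b\in\Gamma_0$. This element also lies in $B^{8d+2}$, so
\begin{equation}\label{eq:split}
B\subset WS_1\cdots S_d\,(A^{16d+4}\cap\Gamma_0).
\end{equation}
We bound the costs of the factors in terms of $D=\lambda^{t+u-1}$.

\smallskip
\emph{The sets $S_i$.} If $t=1$ then $\pi$ is an isomorphism and $S_i$ is a segment, so $c(S_i)\le1$. If $t\ge2$ then $S_i\subset A^{16}\cap\Gamma_i$, where $\Gamma_i=\pi^{-1}(\langle x_i\rangle)$. Write $\gamma_j$ for the terms of the lower central series. Modulo $\gamma_3(\Gamma)$, the group $\Gamma_i$ is generated by one element and the central subgroup $[\Gamma,\Gamma]$, and so is abelian. Thus $\gamma_2(\Gamma_i)\le\gamma_3(\Gamma)$, whence $\gamma_t(\Gamma_i)\le\gamma_{t+1}(\Gamma)=\{1\}$. So $\Gamma_i$ has step less than $t$, and we may apply induction and \eqref{eq:power}. In either case,
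\[
c(S_i)\le16\log_22K+D.
\]

\emph{The last factor.} Let $Z$ be the term $Z_{u-1}$ of the upper central series of $\overline\Gamma$, which contains $[\overline\Gamma,\overline\Gamma]$. If $x\in\Gamma_0$ then $\langle x\rangle\subset B^4[\Gamma,\Gamma]$, and so $\langle\overline x\rangle\subset\overline B^4Z$. By the choice of $H$, the set $\overline B^{4^{s+1}}\subset\overline A^{4^{s+2}}$ contains no non-trivial subgroup, so Lemma \ref{lem:centre} forces $\overline x\in Z$. Hence $\overline{\Gamma_0}\le Z$ has step less than $u$. By induction and \eqref{eq:power},
\[
c(A^{16d+4}\cap\Gamma_0)\le(16d+4)\log_22K+D.
\]

Finally, $c(W)\le2+\log_2(K^9e^\eta)$ by \eqref{eq:small}. Adding these costs, as \eqref{eq:product} and \eqref{eq:split} allow, gives $c(B)\le CD(\eta+1)\log2K$ for an absolute constant $C\ge1$. So $\lambda=C(\eta+1)\log2K$ closes the induction, and this is at most $\log^{O(1)}2K$ because $K\ge2$.
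\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Proposition \ref{prop:induction} with $\Gamma=G$ gives $c(A)\le\lambda^{2s}$. Take $r=\lceil\lambda^{2s}\rceil$, padding with trivial segments where necessary. A product of $r$ segments is an ordered progression of rank $r$ contained in $A^{16r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $K<2$ then $A$ is a subgroup, and we take $H=A$ and the trivial progression. Otherwise apply Theorem \ref{thm:cover}. The sets $PH$ cover $AH$, so one of the progressions $P=P_\ord(x;L)\subset A^{16r}$ satisfies $|HP|=|PH|\ge2^{-r}|AH|$. By Proposition \ref{prop:compare},
\[
P_\ord(x;L)\subset P_\nil(x;L)\subset\overline P(x;L)\subset A^{16(96s)^{s^2}r^{s+1}}.
\]
Since $r\le\log^{O(s)}2K$, all of the required bounds follow.
\end{proof}

\begin{remark*}
Inducting on $t+u$, rather than on $u$ alone, ensures that the long segments are found in abelian subgroups of $G$ itself. No progression has to be lifted from a quotient, and so $P$ lies in $A^{16r}$ and not merely in $A^{16r}H$.
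\end{remark*}

\section{The bound on the normal subgroup}\label{sec:H}

This section is not needed for the proof above. We first show that some power of $K$ is unavoidable in the containment of $H$, even when $s=2$.

\begin{prop}\label{prop:sharp}
For each $k\in\N$ there is a finite $9k^2$-approximate subgroup $A$ of a $2$-step nilpotent group with the following property. If $H\subset A^m$ is a subgroup normalised by $A$, and $P$ is an ordered progression of rank $r$ with $|HP|\ge2^{-q}|AH|$, then $m\ge k-2r-q$.
\end{prop}
\begin{proof}
Let $G$ be the direct product of $k$ dihedral groups of order $8$. In the dihedral group, let $v$ be a reflection and $z$ the central involution. Let $A$ consist of the elements of $G$ having at most one coordinate outside $\langle v\rangle$. Elements of $A^m$ then have at most $m$ such coordinates. In particular, $A^2$ is covered by $1+3k+9\binom k2\le9k^2$ left cosets of $\langle v\rangle^k\subset A$, so $A$ is a $9k^2$-approximate group.

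Since $A$ generates $G$, the subgroup $H$ is normal. Let $J$ be the set of coordinates in which some element of $H$ is non-central. For $i\in J$, taking a commutator with the $i$th factor shows that $H$ contains the copy $z_i$ of $z$ in that factor. Hence $\prod_{i\in J}z_i\in H\subset A^m$, and so $|J|\le m$.

The elements of $\langle v\rangle^k$ supported outside $J$ are distinct modulo $H$, so $|AH|\ge2^{k-m}|H|$. On the other hand $G$ has exponent $4$, so $|HP|\le4^r|H|$. Thus $2r\ge k-m-q$.
\end{proof}

With $K=9k^2$, and with $r$ and $q$ polylogarithmic as in Theorem \ref{thm:main}, this forces $m\ge(\frac13-o(1))K^{1/2}$.

\begin{remark}
A small change to Lemma \ref{lem:walk} shows that the subgroup $H$ constructed in Section \ref{sec:proof} in fact lies in $A^{K^{O(s)}}$. Its chain satisfies $H_{j+1}\subset A^MH_j$ with $M=4^{2s+2}$, but we now run the walk with $\mu=\mu_{A^2}$.

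Let $f\in V_j$, and choose coset representatives $R\subset A^M$ as before. Since $\mu_R*f=0$, some $x\in R$ has $\|\delta_x*f-f\|\ge\|f\|$. By the triangle inequality, some $a\in A$ has $\|\delta_a*f-f\|\ge\|f\|/M$. The parallelogram law then shows that $\nu=\mu_A*\frac12(\delta_1+\delta_a)$ satisfies $\|\nu*f\|\le(1-1/(8M^2))\|f\|$. As $\mu\ge\nu/K$, we obtain \eqref{eq:gap} with $\eps=1/(8KM^2)$.

The rest of the proof of Lemma \ref{lem:walk} is unchanged, and gives $H\subset A^{4n}$ whenever $|A^{2n}|<e^{2\eps(n-1)}|A^2|$. By Lemma \ref{lem:growth}, this holds for some $n\le K^{O(s)}$.
\end{remark}

\end{document}
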